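\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Tor}{\mathrm{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
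\DeclareMathOperator{\ord}{ord}

\title{Can one almost hear the shape of a lattice random walk?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the irreducible mean-zero finite range random walks on $\Z^2$
with given return probabilities form finitely many classes under mutation.
No genericity is assumed and the range is not bounded in advance.
In every dimension we prove that, up to automorphisms of the lattice,
only finitely many symmetric walks, and only finitely many walks with equiprobable steps,
have given return probabilities.

The main ingredient is a boundedness theorem:
if the Green function of a planar walk satisfies a differential equation of order $r$,
then the walk is mutation equivalent to a Laurent polynomial whose degree is polynomially bounded in $r$.
The mutations are produced by monodromy.
Each edge of the Newton polygon either contributes an eigenvalue, of order equal to its height,
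to the differential equation, or can be mutated away.
\end{abstract}

\section{Introduction}
Kac's question \cite{Kac} whether one can hear the shape of a drum has a negative answer,
and a natural successor:
\begin{quote}
  \emph{How many different drums can make the same sound?}
\end{quote}
For compact hyperbolic surfaces McKean \cite{McK} showed that there are only finitely many.
In this paper we study the same question for random walks on lattices.

\paragraph{Walks and their sound}
A finite range random walk on $\Z^d$ is encoded by the Laurent polynomial
$W=\sum_v p_vz^v$, where $p_v$ is the probability of the step $v$.
We regard $W$ as a function on the torus $\Tor=(\CC^\times)^d$.

\begin{definition}
  A \emph{walk} is a Laurent polynomial $W=\sum p_vz^v$ in $d\geq2$ variables
  with $p_v\geq0$, $\sum p_v=1$ and $\sum p_vv=0$, whose support generates $\Z^d$.
  Its \emph{shape} is its Newton polytope $P$.
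  Its \emph{return probabilities}, or \emph{periods}, are the constant terms $a_n=[W^n]_0$.
  Two walks are \emph{isospectral} if they have the same return probabilities.
\end{definition}

Thus walks are always mean-zero and irreducible, and the origin is an interior point of $P$.
These normalisations only remove the two trivial sources of isospectrality,
passing to an overlattice and rescaling the variables.

In dimension one, Larsen \cite{Lar} proved that the return probabilities usually determine the walk.
In high dimensions, Belmans, Galkin and Mukhopadhyay \cite{BGM} used graph potentials
to construct arbitrarily large finite families of isospectral walks with different shapes.
Their walks are isospectral because birational changes of variables carry one to another.
We ask to what extent this is the only possible reason.

\paragraph{Mutations}
In the plane the relevant changes of variables are the mutations of
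Galkin--Usnich \cite{GU} and Akhtar--Coates--Galkin--Kasprzyk \cite{ACGK}.

\begin{definition}
  Let $W=\sum_kA_k(x)y^k$ be a complex Laurent polynomial,
  and let $f(x)$ be a polynomial with $f(0)\neq0$ such that $f^k$ divides $A_k$ for all $k>0$.
  The Laurent polynomial
  \begin{equation}\label{eq:mutation}
    W'(x,y)=W(x,y/f(x))=\sum\nolimits_kA_k(x)f(x)^{-k}y^k
  \end{equation}
  is a \emph{mutation} of $W$.
  \emph{Mutation equivalence} is the equivalence relation on complex Laurent polynomials generated by mutations,
  the action of $\GL_2(\Z)$, and rescaling of the variables.
\end{definition}

Mutation does not change the coefficient of $y^0$ in $W^n$, so it preserves the periods.
It can produce infinitely many shapes with one sound.

\begin{example}\label{example:kronecker}
  Put $x_0=x$, $x_1=y$ and $x_{n-1}x_{n+1}=1+x_n^2$, and let $W_n=x_n+x_{n+1}+x_{n+2}+x_{n+3}$. For instance
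  \begin{equation}
    W_{-1}=x+y+\frac{1+x^2}{y}+\frac{1+y^2}{x}.
  \end{equation}
  By the explicit formula for $x_n$ in \cite{CZ}, the $W_n$ are Laurent polynomials with non-negative coefficients,
  their supports generate $\Z^2$, and their numbers of terms are unbounded.
  They are mutation equivalent, since $W_{n+1}(x,y)=W_n(y,(1+y^2)/x)$.
  They all have the same minimum on $\R_{>0}^2$, attained at the conifold point $c_n$ of $W_n$ \cite{Gal}.
  The walks $W_n(c_nz)/W_n(c_n)$ are therefore isospectral.
\end{example}

Our main result says that in the plane, mutation accounts for all isospectrality up to a finite ambiguity.

\begin{alphatheorem}\label{thm:A}
  The walks on $\Z^2$ with given return probabilities lie in finitely many mutation equivalence classes.
\end{alphatheorem}

In short, \emph{one can hear a planar lattice random walk, up to mutation and finitely many possibilities}.
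This recovers the probabilities of the steps as well as the shape.

\paragraph{The order of the Green function}
The difficulty in Theorem \ref{thm:A} is that the return probabilities do not bound the range of the walk,
as Example \ref{example:kronecker} shows.
We bound it after mutation, using a single audible integer.
The \emph{Green function}
\begin{equation}
  \Pi(\lambda)=\sum_{n\geq0}a_n\lambda^{-n-1}
\end{equation}
satisfies a non-trivial homogeneous linear differential equation with coefficients in $\CC(\lambda)$ \cite{Lip}.
We call the least order $r$ of such an equation the \emph{order} of the walk.

\begin{alphatheorem}\label{thm:B}
  There is an absolute constant $C$ such that every walk on $\Z^2$ of order $r$
  is mutation equivalent to a Laurent polynomial supported in the square $[-Cr^{36},Cr^{36}]^2$.
\end{alphatheorem}

We have not tried to optimise the exponent.
It will also follow that the number of classes in Theorem \ref{thm:A} is bounded in terms of $r$.

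\paragraph{Higher dimensions}
For a proper face $Q$ of $P$ let $W_Q=\sum_{v\in Q}p_vz^v$.
The \emph{boundary multiplicity} $e(W)\geq1$ is the largest order of vanishing
of one of the polynomials $W_Q$ at a point of $\Tor$.
Thus $e(W)=1$ says that $W$ is non-degenerate in the sense of Kouchnirenko.

\begin{alphatheorem}\label{thm:C}
  For all $d$, $r$ and $e$, the walks on $\Z^d$ of order at most $r$ and boundary multiplicity at most $e$
  have finitely many shapes up to $\GL_d(\Z)$.
\end{alphatheorem}

For the most familiar classes of walks we obtain finiteness in every dimension, without any mutations.

\begin{alphatheorem}\label{thm:D}
  Fix $d$ and a sequence of return probabilities.
  Up to $\GL_d(\Z)$, each of the following classes contains only finitely many walks on $\Z^d$ with these return probabilities:
  \begin{enumerate}[label=(\roman*),noitemsep]
    \item the symmetric walks, i.e., those with $p_v=p_{-v}$;
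    \item the walks of boundary multiplicity at most $e$, for any fixed $e$;
    \item the walks with at most $N$ different steps, for any fixed $N$;
    \item the walks whose steps are equiprobable.
  \end{enumerate}
\end{alphatheorem}

The walks constructed in \cite{BGM} have equiprobable steps.
By (iv), no construction of that kind can give an infinite isospectral family.

\paragraph{Application: discrete Laplacians}
A symmetric walk defines a self-adjoint difference operator on $\ell^2(\Z^d)$,
and the return probabilities are the moments of its density of states.
Whether they determine the shape is asked in \cite{BGM}.
By Theorem \ref{thm:D}(i) they determine the whole operator up to finitely many possibilities.
Some ambiguity is unavoidable, since \cite{BGM} contains
two inequivalent isospectral symmetric walks with the same support.

\paragraph{Application: mirror symmetry}
A Laurent polynomial is a mirror of a Fano variety if its periods form the regularised quantum period of the variety,
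and mirrors are expected to be unique up to mutation.
For a version concerning families of maximally mutable Laurent polynomials see \cite[Conjecture~C]{ACC}.
For positive polynomials in two variables we obtain finiteness,
with no assumption of mutability and no assumption on the periods.

\begin{alphacorollary}\label{cor:E}
  The Laurent polynomials in two variables with non-negative coefficients,
  support generating $\Z^2$ as a monoid, and given periods, lie in finitely many mutation equivalence classes.
\end{alphacorollary}

\paragraph{The method, and earlier work}
The Green function is a period of the family of Fermi varieties $\{W=\lambda\}$.
For special $W$, for instance symmetric ones, it can see only a part of their cohomology,
so it gives no evident bound on their size.
We show that it always sees the whole monodromy representation generated by the positive real sphere in the Fermi variety.
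In the plane we then follow this circle as $\lambda$ travels around infinity.
Near an edge of height $h$ the Fermi curve has $h$ sheets.
Either they are connected to each other in a way that produces an eigenvalue of order $h$,
or they split, and the splitting gives exactly the divisibilities needed for a mutation.

Several ingredients are known.
The comparison of integrals over the compact torus and over the positive orthant was used by Larsen \cite[\S2]{Lar} in dimension one.
Adaloglou and Hauber \cite[Theorem~3.3]{AH} used it to compute the area of the polar polygon
of a positive Laurent polynomial with the periods of $\mathbb{P}^2$.
Lemma \ref{lem:variation} and Corollary \ref{cor:audible}(a) are the same idea in any dimension.
The continuation of Mellin transforms in Lemma \ref{lem:mellin} follows a standard method, cf.~\cite{NP}.
Tveiten \cite{Tve} described the monodromy at infinity for generic polynomials with prescribed mutations.
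Our Proposition \ref{prop:dichotomy} goes in the opposite direction, and holds for every walk.
Passing to a polygon that is minimal under mutation is due to Kasprzyk, Nill and Prince \cite{KNP},
who proved that Fano polygons with a given basket form finitely many mutation classes.
Proposition \ref{prop:minimal} is a variant of their theorem which allows non-primitive vertices and gives a linear bound.
Finiteness for a \emph{fixed} support follows from the theorem of Duistermaat and van der Kallen \cite{DvdK};
see \cite{ESV} for one variable.

\paragraph{What remains open}
We do not decide whether an isospectral class of planar walks can contain more than one mutation class.
Nor do we prove an analogue of Theorem \ref{thm:A} for arbitrary walks in dimension $d\geq3$.
There Theorem \ref{thm:D} shows that an infinite isospectral family must have unbounded boundary multiplicity.

\paragraph{Structure of the paper}
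Section \ref{sec:integrals} compares three integral transforms of a walk,
and Section \ref{sec:fermi} uses them to bound the monodromy of the Fermi varieties.
These two sections apply in every dimension.
Section \ref{sec:mutations} constructs mutations of planar walks,
and Section \ref{sec:polygons} bounds minimal polygons and proves Theorem \ref{thm:B}.
Section \ref{sec:finiteness} deduces Theorem \ref{thm:A} and Corollary \ref{cor:E}.
Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:higher}.

\section{Integral transforms of a walk}\label{sec:integrals}
In this section we relate the return probabilities to the behaviour of $W$ on the positive orthant.

Let $W$ be a walk on $\Z^d$. We write
\begin{equation}
  h(w)=\max_{v\in P}\langle v,w\rangle,\qquad
  P^\vee=\{w\in\R^d\mid h(w)\leq1\},\qquad
  \Omega=\frac{\dd z_1}{z_1}\wedge\dots\wedge\frac{\dd z_d}{z_d}.
\end{equation}
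The function $M(u)=W(\mathrm{e}^u)$ on $\R^d$ has positive definite Hessian
and attains its minimum $1$ at $u=0$. For some $c>0$ it satisfies
\begin{equation}\label{eq:growth}
  c\,\mathrm{e}^{h(u)}\leq M(u)\leq\mathrm{e}^{h(u)}.
\end{equation}
Hence for $\lambda>1$ the set $\delta_\lambda=\{z\in\R_{>0}^d\mid W(z)=\lambda\}$ is a sphere of dimension $d-1$.
For a complex Laurent polynomial $g$ define
\begin{align}
  \Pi_g(\lambda)&=\sum_{n\geq0}[gW^n]_0\,\lambda^{-n-1}
    =\frac1{(2\pi\mathrm{i})^d}\int_{|z_j|=1}\frac{g\,\Omega}{\lambda-W}&&(|\lambda|>1),\\
  \rho_g(\lambda)&=\int_{\delta_\lambda}\frac{g\,\Omega}{\dd W}&&(\lambda>1),\\
  Z_g(s)&=\int_{\R^d}g(\mathrm{e}^u)M(u)^{-s}\,\dd u
    =\int_1^\infty\lambda^{-s}\rho_g(\lambda)\,\dd\lambda&&(\operatorname{Re}s\gg0).
\end{align}
Then $\Pi_1=\Pi$, the function $\rho_g$ is real analytic on $(1,\infty)$, and $\rho_1>0$.

\begin{lemma}\label{lem:variation}
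  The function $\Pi_g$ can be continued analytically along a small circle around $\lambda=1$.
  The continuation is $\Pi_g+c_d\rho_g$, where $c_d\neq0$ depends only on $d$.
\end{lemma}

\begin{proof}
  By the real analytic Morse lemma there are positively oriented coordinates $\xi$ near $u=0$ with $M=1+\sum\xi_j^2$.
  Extend them holomorphically and write $g\,\Omega=a(\xi)\,\dd\xi$. The function
  $b(\sigma)=\frac12\int_{S^{d-1}}a(\sqrt\sigma\,\theta)\,\dd\theta$
  is holomorphic near $\sigma=0$, and polar coordinates give
  \begin{equation}\label{eq:rho-local}
    \rho_g(1+\sigma)=\sigma^{d/2-1}b(\sigma).
  \end{equation}

  On the compact torus $\operatorname{Re}W\leq1$.
  Equality holds only at $z=(1,\dots,1)$, because the support generates $\Z^d$.
  Near this point the compact torus is a graph $\xi=\mathrm{i}\eta+\psi(\eta)$,
  with $\eta$ and $\psi(\eta)$ real and $\psi(\eta)=O(|\eta|^2)$.
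  Multiplying $\psi$ by cut-off functions, we deform the torus near this point until it coincides with $\xi=\mathrm{i}\eta$ for small $\eta$.
  Throughout the deformation $\operatorname{Re}W\leq1-|\eta|^2/2$,
  so by Stokes' theorem the integral defining $\Pi_g$ is unchanged for $\operatorname{Re}\lambda>1$.
  Therefore, for small $\varepsilon>0$,
  \begin{equation}
    \Pi_g(\lambda)=\frac1{(2\pi)^d}\int_0^\varepsilon\frac{\sigma^{d/2-1}b(-\sigma)}{\lambda-1+\sigma}\,\dd\sigma
    +(\text{a function holomorphic near }\lambda=1).
  \end{equation}
  On crossing the segment $(1-\varepsilon,1)$, this Cauchy integral acquires the term
  $\pm2\pi\mathrm{i}\,(2\pi)^{-d}(1-\lambda)^{d/2-1}b(\lambda-1)$.
  Continued to $\lambda>1$, this term is $c_d\rho_g$ by \eqref{eq:rho-local}.
\end{proof}

The next lemma goes back from the positive orthant to the constant terms.

\begin{lemma}\label{lem:mellin}
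  The function $Z_g$ extends meromorphically to $\CC$, and for every integer $n\geq0$
  \begin{equation}
    \lim_{s\to-n}(s+n)^dZ_g(s)=d!\,\vol(P^\vee)\,[gW^n]_0.
  \end{equation}
\end{lemma}

\begin{proof}
  Choose a unimodular fan refining the normal fan of $P$.
  Consider a maximal cone, with generators $w_1,\dots,w_d$, and put $h_j=h(w_j)\geq1$.
  Parametrise the cone by $u=-\sum(\log t_j)w_j$ with $t\in(0,1]^d$.
  The $t_j$ are monomial coordinates on $\Tor$, and
  \begin{equation}
    W=U(t)\prod t_j^{-h_j},\qquad g=\tilde g(t)\prod t_j^{-N}.
  \end{equation}
  Here $N$ is a large integer, $\tilde g$ and $U$ are polynomials,
  and $U>0$ on $[0,1]^d$ since its coefficients are non-negative and $U(0)>0$.
  The contribution of the cone to $Z_g$ is
  \begin{equation}\label{eq:cone}
    \int_{[0,1]^d}\tilde g(t)U(t)^{-s}\prod t_j^{h_js-N-1}\,\dd t.
  \end{equation}
  The distribution $\phi\mapsto\int_0^1t^{a-1}\phi(t)\,\dd t$ is meromorphic in $a$,
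  with simple poles at $a=-k$, $k\geq0$, and residues $\phi^{(k)}(0)/k!$.
  So \eqref{eq:cone} is meromorphic in $s$.
  Multiplied by $(s+n)^d$, it tends as $s\to-n$ to $1/\prod h_j$ times
  the coefficient of $\prod t_j^{h_jn+N}$ in $\tilde gU^n$.
  This coefficient is $[gW^n]_0$.
  The part of $P^\vee$ in the cone has volume $1/(d!\prod h_j)$, and we conclude by summing over the cones.
\end{proof}

\begin{corollary}\label{cor:audible}
  \leavevmode
  \begin{enumerate}[label=(\alph*),noitemsep]
    \item Isospectral walks on $\Z^d$ have the same value of $\vol(P^\vee)$.
    \item The function $\rho_1$ satisfies every homogeneous linear differential equation over $\CC(\lambda)$ satisfied by $\Pi$.
    \item If $\rho_g\neq0$, then $Z_g$ has a pole of order $d$ at an integer.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By Lemma \ref{lem:variation} the Green function determines $\rho_1$, hence $Z_1$.
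  So (a) is the case $g=1$, $n=0$ of Lemma \ref{lem:mellin}.
  Part (b) is immediate from Lemma \ref{lem:variation}.
  In (c) the same lemma gives $\Pi_g\neq0$, so $[gW^n]_0\neq0$ for some $n$, and Lemma \ref{lem:mellin} applies.
\end{proof}

\section{Monodromy of Fermi varieties}\label{sec:fermi}
In this section we show that the order of a walk bounds the monodromy representation generated by $\delta_\lambda$.

Let $X$ be a smooth projective toric compactification of $\Tor$ whose fan refines the normal fan of $P$.
Our convention is that $z^m$ has a pole of order $\langle m,w\rangle$ along the toric divisor $D_w$ attached to a primitive vector $w$.
Thus $W$ has a pole of order $h(w)$ along $D_w$.
Choose a birational morphism $Y\to X$ which is an isomorphism over $\Tor$,
such that $Y$ is smooth and projective, $\partial Y=Y\setminus\Tor$ has simple normal crossings,
and $W$ extends to a morphism $Y\to\mathbb{P}^1$.

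Let $S\subset\CC$ be the complement of a finite set, such that over $S$ the map $W$ is smooth on $Y$ and on all strata of $\partial Y$.
For $\lambda\in S$ the fibre $Y_\lambda$ is a smooth, possibly disconnected, compactification
of the Fermi variety $F_\lambda=\{z\in\Tor\mid W(z)=\lambda\}$.
Fix a real $\lambda_0>1$ larger than the modulus of every point of $\CC\setminus S$, and put $\delta=\delta_{\lambda_0}$.

\begin{definition}
  We write $\V\subset\HH_{d-1}(Y_{\lambda_0},\CC)$ for the span of the orbit of $[\delta]$ under $\pi_1(S,\lambda_0)$.
  We write $\tau$ for the monodromy along the circle $|\lambda|=\lambda_0$, traversed counterclockwise.
\end{definition}

We use two theorems of Deligne.
The representation $\HH_{d-1}(Y_{\lambda_0},\CC)$ is semisimple \cite[Th\'eor\`eme~4.2.6]{DelH}.
The Gauss--Manin connection on the algebraic bundle $\mathcal{H}$ over $S$ with fibres $\HH^{d-1}(Y_\lambda,\CC)$
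has regular singularities \cite{DelR}.
Consequently its flat subbundles are algebraic, and the periods of its algebraic sections have moderate growth.

\paragraph{Forms and their periods}
We first construct some sections of $\mathcal{H}$.

\begin{lemma}\label{lem:forms}
  Let $m\in\Z^d\cap\eta P$, where $0\leq\eta<1/e(W)$.
  Then $z^m\Omega/\dd W$ is a holomorphic form on $Y_\lambda$ for all $\lambda\in S$,
  and so defines an algebraic section of $\mathcal{H}$.
  In particular this holds for $\Omega/\dd W$.
\end{lemma}

\begin{proof}
  We must show that $z^m\Omega$ is regular along every component $E$ of $\partial Y$ that dominates $\mathbb{P}^1$.
  Let $p$ be a general point of the image of $E$ in $X$.
  Let $t_1,\dots,t_k$ be monomial local equations of the toric divisors $D_{w_1},\dots,D_{w_k}$ through $p$,
  and write $W=G\prod t_j^{-h(w_j)}$.

  On the torus orbit $O$ through $p$, the function $G$ restricts to a face polynomial, up to a monomial.
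  So $G|_O$ has multiplicity at most $e=e(W)$ at $p$,
  and the pair $(O,\frac1e\operatorname{div}G|_O)$ is log canonical at $p$ \cite[Lemma~8.10]{Kol}.
  By inversion of adjunction \cite{Kaw}, applied $k$ times,
  the pair $(X,\partial X+\frac1e\operatorname{div}G)$ is log canonical near $p$.
  The divisor of $\Omega$ on $X$ is $-\partial X$, and $\ord_EW=0$. Hence
  \begin{equation}
    1+\ord_E\Omega\geq\tfrac1e\ord_EG=\tfrac1e\,\nu,
    \qquad\text{where }\nu=\sum h(w_j)\ord_Et_j>0.
  \end{equation}
  Also $\ord_Ez^m=-\sum\langle m,w_j\rangle\ord_Et_j\geq-\eta\nu$.
  Thus $\ord_E(z^m\Omega)>-1$.
\end{proof}

\begin{lemma}\label{lem:poles}
  Let $\beta$ be an algebraic section of $\mathcal{H}$,
  and let $c$ be an element of a $\tau$-invariant subspace $V\subset\HH_{d-1}(Y_{\lambda_0},\CC)$.
  Then $\int_{\lambda_0}^\infty\lambda^{-s}\langle c,\beta(\lambda)\rangle\,\dd\lambda$ extends meromorphically in $s$.
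  If it has a pole of order $k$ at $s_0$,
  then $\tau|_V$ has a Jordan block of size at least $k$ with eigenvalue $\mathrm{e}^{2\pi\mathrm{i}s_0}$.
\end{lemma}

\begin{proof}
  By moderate growth, $\langle c,\beta\rangle$ is a finite sum of terms $\lambda^\alpha(\log\lambda)^j\phi(\lambda)$.
  Here $\phi$ is meromorphic at infinity,
  and $\tau|_V$ has a Jordan block of size greater than $j$ with eigenvalue $\mathrm{e}^{2\pi\mathrm{i}\alpha}$.
  Such a term contributes only poles in $\alpha+\Z$, of order at most $j+1$.
\end{proof}

\paragraph{Irreducibility}
Corollary \ref{cor:audible}(c) will produce a large Jordan block in every summand of $\V$.
On the other hand there is room for only one.

\begin{lemma}\label{lem:block}
  On $\HH_{d-1}(Y_{\lambda_0},\CC)$ the operator $\tau$ has at most one Jordan block with eigenvalue $1$ and size at least $d$.
\end{lemma}

\begin{proof}
  Put $n=d-1\geq1$ and pass to cohomology. We use the limit mixed Hodge structure at infinity, as in \cite[Chapter~11]{PS}.
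  On the generalised $1$-eigenspace of $\tau$ in $\HH^n(Y_{\lambda_0})$, the weights lie in $[0,2n]$,
  and the weight filtration is the monodromy filtration centred at $n$.
  So the number of blocks in question is the dimension of the weight zero part of this space,
  and that part is fixed by $\tau$.

  Let $D$ be the reduced fibre of $W$ over $\infty$.
  By the local invariant cycle theorem, $\HH^n(D)\to\HH^n(Y_{\lambda_0})^\tau$ is a surjective morphism of mixed Hodge structures.
  The number of blocks is therefore at most the dimension of the weight zero part of $\HH^n(D)$,
  which is at most $\dim\operatorname{gr}_F^0\HH^n(D)=\dim\HH^n(D,\mathcal{O}_D)$.

  As $Y$ is rational, $\HH^n(Y,\mathcal{O}_Y)=0$.
  So $\HH^n(D,\mathcal{O}_D)$ embeds in $\HH^d(Y,\mathcal{O}_Y(-D))$, which is dual to $\HH^0(Y,K_Y+D)$.
  Finally $\HH^0(Y,K_Y+D)\subset\HH^0(Y,K_Y+\partial Y)=F^d\HH^d(\Tor,\CC)=\CC\,\Omega$.
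\end{proof}

\begin{proposition}\label{prop:irreducible}
  For a walk of order $r$, the representation $\V$ is irreducible and $\dim\V\leq r$.
\end{proposition}

\begin{proof}
  We have $\V\neq0$, since $\rho_1$ is a period of $\delta$ by Lemma \ref{lem:forms}.
  Write $\V=V_1\oplus\dots\oplus V_k$ with $V_i$ irreducible,
  and choose an invariant complement $V_0$ to $\V$ in $\HH_{d-1}(Y_{\lambda_0},\CC)$.
  Since $[\delta]$ generates $\V$, its component $c_i\in V_i$ is non-zero for each $i\geq1$.

  Fix $i\geq1$. The annihilator of $\bigoplus_{j\neq i}V_j$ is a flat, hence algebraic, subbundle of $\mathcal{H}$.
  As $S$ is affine, it has an algebraic section $\beta$ for which
  $\langle[\delta],\beta\rangle=\langle c_i,\beta\rangle$ is not identically zero.
  The family of Fermi varieties over $S$ is smooth and affine, of relative dimension $d-1$.
  So the restriction of $\beta$ to it is represented by a form $g\,\Omega/\dd W$ with $g$ regular on $\Tor\cap W^{-1}(S)$.
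  After multiplying $\beta$ by a polynomial in $\lambda$, we may assume that $g$ is a Laurent polynomial.
  Since $\delta_\lambda\subset F_\lambda$, we get $\rho_g=\langle c_i,\beta\rangle\neq0$ on $[\lambda_0,\infty)$.

  By Corollary \ref{cor:audible}(c), $Z_g$ has a pole of order $d$ at an integer.
  The integral $\int_1^{\lambda_0}\lambda^{-s}\rho_g\,\dd\lambda$ is entire.
  So by Lemma \ref{lem:poles}, $\tau|_{V_i}$ has a Jordan block with eigenvalue $1$ and size at least $d$.
  This holds for every $i\geq1$, and Lemma \ref{lem:block} gives $k=1$.

  Now send $c\in\V$ to the germ of $\langle c,\Omega/\dd W\rangle$ at $\lambda_0$.
  This map is non-zero and its kernel is a subrepresentation, so it is injective.
  Its image is spanned by analytic continuations of $\rho_1$.
  By Corollary \ref{cor:audible}(b), these span a space of dimension at most $r$.
\end{proof}

\begin{corollary}\label{cor:order}
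  If a root of unity of order $n$ is an eigenvalue of $\tau$ on $\V$, then $n\leq2r^2$.
\end{corollary}

\begin{proof}
  The representation $\V$ is defined over $\Q$, so all primitive $n$th roots of unity are eigenvalues.
  Hence $r\geq\varphi(n)\geq\sqrt{n/2}$, where $\varphi$ is Euler's function.
\end{proof}

\section{Mutations from monodromy}\label{sec:mutations}
From now until the end of Section \ref{sec:polygons} we work in the plane.
We show that an edge which is too high to be heard can be mutated away.

Let $W$ be a complex Laurent polynomial whose Newton polygon $P$ contains the origin in its interior.
If $w$ is the primitive outer normal of an edge, we call $h(w)$ the \emph{height} of the edge,
and we write $\ell(w)$ for its lattice length.
The \emph{divisibility} of a non-zero lattice vector is the greatest common divisor of its coordinates.

For any primitive $w\in\Z^2$, choose monomial coordinates $x,y$ whose exponents pair with $w$ to $0$ and $1$. Then
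\begin{equation}\label{eq:adapted}
  W=\sum_{k\leq h}A_k(x)y^k,\qquad h=h(w),\quad A_h\neq0.
\end{equation}

\begin{definition}\label{def:removable}
  The vector $w$ is \emph{removable} if there is a polynomial $f(x)$ with $f(0)\neq0$
  such that $A_h=cx^af^h$ for some $c\in\CC^\times$ and $a\in\Z$, and $f^k$ divides $A_k$ for $1\leq k\leq h$.
\end{definition}

If $w$ is not the normal of an edge, it is removable with $f=1$.
If $w$ is a removable edge normal, then $h(w)$ divides $\ell(w)$, and the mutation with factor $f$ contracts the edge to a point.

We will need a local form of the definition.
On the toric surface $\Tor\cup D_w$, with coordinates $x\in\CC^\times$ and $t=1/y\in\CC$,
the function $t^hW=\sum A_k(x)t^{h-k}$ is regular.
Then $w$ is removable if and only if for every point $p=(x_0,0)$ of $D_w$ there is an integer $n\geq0$ such that
\begin{equation}\label{eq:local}
  \ord_p\bigl(t^hW|_{D_w}\bigr)=nh
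  \qquad\text{and}\qquad
  t^hW\in\bigl(t,(x-x_0)^n\bigr)^h\ \text{ near }p.
\end{equation}
The ideal $(t,(x-x_0)^n)$ is the sum of the ideal of $D_w$ and the $n$th power of the maximal ideal of $p$.
So \eqref{eq:local} is preserved by isomorphisms between neighbourhoods of $D_w$ that preserve $D_w$.

\begin{proposition}\label{prop:dichotomy}
  Let $W$ be a walk on $\Z^2$.
  \begin{enumerate}[label=(\alph*),noitemsep]
    \item If $w$ is not removable, then $\mathrm{e}^{2\pi\mathrm{i}/h(w)}$ is an eigenvalue of $\tau$ on $\V$.
    \item If a vertex of $P$ has divisibility $k$, then $\mathrm{e}^{2\pi\mathrm{i}/k}$ is an eigenvalue of $\tau$ on $\V$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix a primitive $w$, use the coordinates \eqref{eq:adapted}, and put $G(x,t)=t^hW$.
  Choose an annulus $K=\{R^{-1}\leq|x|\leq R\}$ containing all zeros of $A_h$ in $\CC^\times$ in its interior.
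  Since $A_h$ has non-negative coefficients, it has no zero on the segment $L=[R^{-1},R]$.

  \emph{The sheets near $D_w$.}
  Let $|\lambda|$ be large. By Rouch\'e's theorem, for every $x\in K$ the equation
  \begin{equation}\label{eq:sheets}
    G(x,t)=\lambda t^h
  \end{equation}
  has exactly $h$ roots with $|t|<1$, counted with multiplicity, and none with $|t|=1$.
  Substituting $t=\lambda^{-1/h}t'$ shows that, uniformly on compact subsets of $K\setminus\{A_h=0\}$,
  these roots are simple and of the form
  \begin{equation}\label{eq:roots}
    t=\zeta\,\bigl(A_h(x)/\lambda\bigr)^{1/h}(1+o(1)),\qquad\zeta^h=1,\quad\lambda\to\infty.
  \end{equation}
  Let $N_\lambda\subset Y_\lambda$ be the set of points at which $x\in K$ and $|t|<1$.
  It is a compact surface with boundary,
  and $x\colon N_\lambda\to K$ is a branched cover of degree $h$, unramified over $\partial K\cup L$.
  The preimage $J$ of $L$ consists of $h$ disjoint arcs $J_0,\dots,J_{h-1}$, which we orient by increasing $x$.

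  The rational functions $x$ and $t$ on $Y$ have only finitely many points of indeterminacy.
  So for large $|\lambda|$ the triples $(Y_\lambda,N_\lambda,J)$ form a locally trivial family.
  By \eqref{eq:roots}, the monodromy $\tau$ permutes the $h$ arcs cyclically.
  Enlarging $\lambda_0$ if necessary, we take $\lambda=\lambda_0$ and write $N=N_{\lambda_0}$.
  For $x\in L$ the equation \eqref{eq:sheets} is real, so exactly one of the roots \eqref{eq:roots} is real and positive.
  Hence $\delta\cap N$ is a single arc, say $J_0$. The restriction map
  \begin{equation}
    \HH_1(Y_{\lambda_0},\CC)\longrightarrow\HH_1(N,\partial N;\CC)
  \end{equation}
  commutes with $\tau$ and sends $[\delta]$ to $\pm[J_0]$.
  Therefore the span $\mathbb{J}$ of the classes $[J_j]$ in $\HH_1(N,\partial N;\CC)$
  is a $\tau$-equivariant quotient of a subspace of $\V$.
  It suffices to find the eigenvalues in $\mathbb{J}$.

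  \emph{Proof of (b).}
  Take $w$ in the interior of the normal cone of the vertex.
  Then $A_h=cx^a$ with $\gcd(a,h)=k$, and \eqref{eq:roots} holds on all of $K$.
  So $N$ is a disjoint union of $k$ annuli, permuted cyclically by $\tau$.
  Each arc $J_j$ joins the two boundary circles of its annulus.
  Thus $\mathbb{J}$ is the regular representation of $\Z/k$.

  \emph{Proof of (a).}
  Every connected component of $N\setminus J$ maps onto the slit annulus $K\setminus L$.
  It is therefore adjacent to at least one arc $J_j$ from the side $\operatorname{Im}x>0$.
  Each arc has exactly one component on that side.
  So $\tau$ permutes the components transitively, and their number $h'$ divides $h$.
  Consider the $\tau$-equivariant exact sequence, with complex coefficients,
  \begin{equation}
    \HH_2(N,\partial N\cup J)\longrightarrow\HH_1(\partial N\cup J,\partial N)\longrightarrow\HH_1(N,\partial N).
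  \end{equation}
  The first space has the components of $N\setminus J$ as a basis, so $\tau^{h'}=1$ on it.
  The second has the arcs as a basis, so it is the regular representation of $\Z/h$, and its image is $\mathbb{J}$.
  If $h'<h$, the eigenline with eigenvalue $\mathrm{e}^{2\pi\mathrm{i}/h}$ survives in $\mathbb{J}$, and we are done.

  It remains to show that $w$ is removable if $h'=h$.
  In this case every component has degree one over $K\setminus L$.
  So the $h$ roots of \eqref{eq:sheets} are holomorphic functions $t_1(x),\dots,t_h(x)$ on the interior of $K\setminus L$.
  They can vanish only at zeros of $A_h$.
  Let $x_0$ be such a zero. On a fixed small circle around $x_0$,
  the function $\lambda_0t_j^h/A_h$ is close to $1$, by \eqref{eq:roots} and our choice of a large $\lambda_0$.
  The argument principle gives
  \begin{equation}
    h\cdot\ord_{x_0}t_j=\ord_{x_0}A_h\qquad(j=1,\dots,h).
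  \end{equation}
  So $\ord_{x_0}A_h=nh$ for an integer $n$, and every $t_j$ is divisible by $(x-x_0)^n$.
  Near $(x_0,0)$ the function $G-\lambda_0t^h$ is a holomorphic multiple of $\prod_j(t-t_j(x))$.
  Hence it lies in $(t,(x-x_0)^n)^h$, and so does $G$. This is \eqref{eq:local}.
\end{proof}

\paragraph{Behaviour under mutation}
A mutation of a walk need not have real coefficients, so we cannot apply Proposition \ref{prop:dichotomy} to it.
We show instead that the consequence we need is inherited.

\begin{definition}
  Let $W$ be a complex Laurent polynomial whose Newton polygon $P$ contains the origin in its interior.
  It has \emph{level at most $I$} if every vertex of $P$ has divisibility at most $I$,
  and every primitive $w$ with $h(w)>I$ is removable.
\end{definition}

Proposition \ref{prop:dichotomy} and Corollary \ref{cor:order} give the following.

\begin{corollary}\label{cor:level}
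  A walk on $\Z^2$ of order $r$ has level at most $2r^2$.
\end{corollary}

\begin{lemma}\label{lem:invariance}
  Let $W$ have level at most $I$, and let $W'$ be its mutation \eqref{eq:mutation} with a factor $f$ of degree $n$.
  Then $W'$ has level at most $I$. With $w=(0,1)$, its Newton polygon $P'$ satisfies
  \begin{equation}\label{eq:area}
    \vol(P')-\vol(P)=\frac n2\bigl(h(-w)^2-h(w)^2\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $(a,b)$ be primitive, and let $h'$ be the support function of $P'$.

  If $a<0$, then $x$ is regular on $\Tor\cup D_{(a,b)}$ and vanishes on $D_{(a,b)}$.
  The map $(x,y)\mapsto(x,y/f(x))$ is the action of the element $(1,1/f(x))$ of $\Tor$, and it preserves $x$.
  It is therefore an automorphism of the neighbourhood $\{f(x)\neq0\}$ of $D_{(a,b)}$.
  So $h'(a,b)=h(a,b)$, and by \eqref{eq:local} the vector $(a,b)$ is removable for $W'$ if it is removable for $W$.

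  If $a>0$, write $f(x)=x^n\tilde f(1/x)$ and put $\widetilde W=W(x,yx^{-n})$.
  The same argument, with $\tilde f(1/x)$ in place of $f(x)$, compares $W'$ with $\widetilde W$ along $D_{(a,b)}$.
  The polynomial $\widetilde W$ has level at most $I$,
  and its Newton polygon $\widetilde P$ is the image of $P$ under the shear $(i,k)\mapsto(i-nk,k)$.

  By continuity, $h'$ is the support function of $P$ on $\{a\leq0\}$ and that of $\widetilde P$ on $\{a\geq0\}$.
  So the origin is an interior point of $P'$, and every vertex of $P'$ is a vertex of $P$ or of $\widetilde P$.
  The left boundary of $P'$ is that of $P$, and the right boundary is that of $\widetilde P$.
  Hence the length of the slice at height $k$ changes by $-nk$.
  Integrating over $-h(-w)\leq k\leq h(w)$ gives \eqref{eq:area}.

  It remains to consider $\pm w$, for which $h'(\pm w)=h(\pm w)$.
  If $w$ is removable for $W$ with factor $f_+$, then $f$ divides $f_+$, and $w$ is removable for $W'$ with factor $f_+/f$.
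  If $-w$ is removable for $W$ with factor $f_-$, then it is removable for $W'$ with factor $f_-f$.
\end{proof}

\section{Minimal polygons}\label{sec:polygons}
In this section we bound the polygons whose area cannot be decreased by removing an edge,
following the strategy of \cite{KNP}, and we prove Theorem \ref{thm:B}.

\begin{proposition}\label{prop:minimal}
  There is an absolute integer constant $C_0$ with the following property.
  Let $P$ be a lattice polygon with the origin in its interior, whose vertices have divisibility at most $I$.
  Suppose that every edge normal $w$ with $h(w)>I$ satisfies
  \begin{equation}\label{eq:minimal}
    h(w)\mid\ell(w)\qquad\text{and}\qquad h(w)\leq h(-w).
  \end{equation}
  Then every edge of $P$ has height at most $C_0I$.
\end{proposition}

\begin{proof}
  Let $H$ be the largest height of an edge. We may assume $H>22I$.
  Call an edge \emph{high} if its height exceeds $I$.
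  The width $\|w\|=h(w)+h(-w)$ is a norm on $\R^2$.
  Along an edge with normal $w'$, the linear function $w$ varies by $|\det(w,w')|\,\ell(w')$.
  An edge of height $H$ has length at least $H$, and its normal has width greater than $H$. Therefore
  \begin{equation}\label{eq:width}
    \|w\|\geq H\qquad\text{for all non-zero }w\in\Z^2.
  \end{equation}
  Let $\varepsilon$ be the minimum of $h(w)/h(-w)$ over the edge normals.

  \emph{Case 1: $\varepsilon>1/21$.}
  Every edge normal satisfies $H\leq\|w\|<22h(w)\leq22H$, so every edge is high.
  By \eqref{eq:width} and Minkowski's theorem, the ball of radius $22H$ has area at most $4\cdot22^2$.
  So any two edge normals satisfy $|\det(w,w')|\leq2\cdot22^2$.
  This leaves finitely many possibilities for the set of edge normals, up to $\GL_2(\Z)$.

  Number the edges cyclically, with normals $w_i$, heights $h_i$ and lengths $\ell_i=n_ih_i$.
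  The integers $n_i$ are bounded, because $\ell_i\leq\|w_{i+1}\|<22H<22^2h_i$.
  The length of an edge is a linear function of its height and the heights of its two neighbours:
  \begin{equation}\label{eq:linear}
    n_ih_i=\ell_i=\frac{h_{i-1}}{|\det(w_{i-1},w_i)|}+\frac{h_{i+1}}{|\det(w_i,w_{i+1})|}+\gamma_ih_i,
  \end{equation}
  where $\gamma_i$ depends only on the normals.

  For given normals and $n_i$, the system \eqref{eq:linear} has at most one positive solution up to scale.
  Indeed, given two, we can subtract a multiple of one from the other to get a non-negative solution with a zero entry.
  By \eqref{eq:linear} the neighbours of a zero entry vanish, so this solution is zero.
  Hence $P$ is a dilate of one of finitely many polygons, up to $\GL_2(\Z)$.
  We may take these to be lattice polygons that are not proper integer multiples of lattice polygons.
  The dilation factor is then an integer dividing all vertices of $P$, so it is at most $I$.
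  This gives $H\leq C_0I$ for an absolute constant $C_0\geq22$.

  \emph{Case 2: $\varepsilon\leq1/21$.}
  We derive a contradiction.
  Let the minimum be attained at $w_0$, and put $\phi=-w_0/h(-w_0)$.
  On $P$ the linear function $\phi$ has maximum $1$ and minimum $-\varepsilon$.
  Let $q$ be a vertex with $\phi(q)=1$.
  Let $E_1,E_2$ be the edges at $q$, with normals $w_i$, heights $h_i$, lengths $\ell_i$, and other endpoints $m_i$.
  Put $u_i=w_i/h_i$ and $y_i=1-u_i$.
  Then $y_i\geq0$ on $P$, with equality on $E_i$, and $\max_Py_i=\|u_i\|$.

  We have $\phi=\alpha_1u_1+\alpha_2u_2$ with $\alpha_i\geq0$ and $\alpha_1+\alpha_2=1$, say $\alpha_1\geq1/2$. On $P$,
  \begin{equation}\label{eq:alpha}
    \alpha_1y_1+\alpha_2y_2=1-\phi\leq1+\varepsilon.
  \end{equation}
  So $\|u_1\|<3$, and \eqref{eq:width} gives $h_1>H/3$.
  Thus $E_1$ is high, and $\|u_1\|\geq2$ by \eqref{eq:minimal}.
  Now \eqref{eq:alpha} gives $\alpha_1\leq(1+\varepsilon)/2$, so both $\alpha_i$ are at least $(1-\varepsilon)/2$. Therefore
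  \begin{equation}\label{eq:triangle}
    y_1+y_2\leq\frac{2(1+\varepsilon)}{1-\varepsilon}\leq\frac{11}5\qquad\text{on }P.
  \end{equation}
  In particular $\|u_2\|<3$, so $h_2>H/3$ and $E_2$ is high as well. We have shown
  \begin{equation}\label{eq:pinched}
    2\leq\|u_i\|\leq\tfrac{11}5,\qquad h_i>H/3\qquad(i=1,2).
  \end{equation}

  We claim that $y_1$ attains its maximum on $P$ at $m_2$.
  Follow the boundary of $P$ from $q$ along $E_2$, and let $m$ be the first point at which $y_1$ is maximal.
  Then $y_1(m)\geq2$, so $y_2(m)\leq1/5$ by \eqref{eq:triangle}.
  Suppose that $m\neq m_2$. By convexity, both $y_1$ and $y_2$ increase strictly on the arc from $m_2$ to $m$.
  Let $E_3$ be the first edge of this arc, with normal $w_3$, height $h_3$ and length $\ell_3$.
  Then $u_3=w_3/h_3$ has the form $-\beta_1u_1+\beta_2u_2$ with $\beta_1,\beta_2>0$, and
  \begin{equation}
    1\geq u_3(m)\geq\beta_1+\tfrac45\beta_2,
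    \qquad\text{so}\qquad
    \|u_3\|\leq\tfrac{11}5(\beta_1+\beta_2)\leq\tfrac{11}4.
  \end{equation}
  By \eqref{eq:width}, $h_3>H/3$. So $E_3$ is high and $\ell_3\geq h_3>h_2/3$.
  Hence $y_2$ increases by at least $\ell_3/h_2>1/3$ along $E_3$, which contradicts $y_2(m)\leq1/5$.
  This proves the claim.
  Since \eqref{eq:triangle} and \eqref{eq:pinched} are symmetric in the indices, $y_2$ likewise attains its maximum at $m_1$.

  Put $p=|\det(w_1,w_2)|$ and $\ell_i=n_ih_i$, with $n_i\in\Z$. The claim says that
  \begin{equation}
    \|u_1\|=pn_2h_2/h_1,\qquad\|u_2\|=pn_1h_1/h_2.
  \end{equation}
  The product of these two numbers is the integer $p^2n_1n_2$, and it lies in $[4,121/25]$ by \eqref{eq:pinched}.
  So it equals $4$, and $\|u_1\|=\|u_2\|=2$.
  It follows that $h_1/h_2=pn_2/2\in\{\frac12,1,2\}$.
  Moreover, in the linear coordinates $(u_1,u_2)$ we have $m_1=(1,-1)$ and $m_2=(-1,1)$. Hence
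  \begin{equation}
    2m_1=(m_1-q)-(m_2-q).
  \end{equation}
  The vector $m_i-q$ is divisible by $h_i$, so $2m_1$ is divisible by $\min(h_1,h_2)$.
  As $m_1$ has divisibility at most $I$, we get $H/3<\min(h_1,h_2)\leq2I$. This contradicts $H>22I$.
\end{proof}

To pass from heights to size we use the following result, which holds in every dimension.

\begin{theorem}[Lagarias--Ziegler \cite{LZ}]\label{thm:LZ}
  Let $P\subset\R^d$ be a $d$-dimensional lattice polytope.
  \begin{enumerate}[label=(\alph*),noitemsep]
    \item If the interior of $P$ contains exactly one point of $k\Z^d$, then $\vol(P)\leq k^d(7(k+1))^{d2^{d+1}}$.
    \item An affine automorphism of $\Z^d$ maps $P$ into a cube with sides parallel to the axes, of length at most $d\cdot d!\vol(P)$.
  \end{enumerate}
\end{theorem}

If $0\in P$, then the linear part of the map in (b) sends $P$ into $[-B,B]^d$, where $B=d\cdot d!\vol(P)$.
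In particular, lattice polytopes of bounded volume containing the origin are finite in number up to $\GL_d(\Z)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
  Let $I=2r^2$. By Corollary \ref{cor:level} and Lemma \ref{lem:invariance},
  every Laurent polynomial in the mutation class of the walk has level at most $I$.
  (The inverse of a mutation is a mutation in the coordinates $x,1/y$.)
  Choose one whose Newton polygon $P$ has the least area.

  Let $w$ be an edge normal with $h(w)>I$. It is removable, with a factor of positive degree.
  So $h(w)$ divides $\ell(w)$, and minimality together with \eqref{eq:area} gives $h(w)\leq h(-w)$.
  By Proposition \ref{prop:minimal}, all edges of $P$ have height at most $k=C_0I$.

  For a non-zero $m\in\Z^2$ there is an edge normal $w$ with $\langle m,w\rangle\geq1$,
  so $km$ is not an interior point of $P$.
  Theorem \ref{thm:LZ}(a) gives $\vol(P)=O(k^{18})=O(r^{36})$, and Theorem \ref{thm:LZ}(b) finishes the proof.
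\end{proof}

\section{Finiteness of isospectral classes}\label{sec:finiteness}
Once the support is bounded, invariant theory bounds the coefficients.
The input is the theorem of Duistermaat and van der Kallen \cite{DvdK}:
\emph{if a complex Laurent polynomial $f$ satisfies $[f^n]_0=0$ for all $n\geq1$,
then its Newton polytope does not contain the origin.}

\begin{lemma}\label{lem:fixed}
  For every finite set $A\subset\Z^d$ there is a number $N_A$ with the following property.
  The complex Laurent polynomials supported in $A$, with the origin in the interior of their Newton polytopes and with given periods,
  form at most $N_A$ orbits under rescaling of the variables.
  Each orbit contains at most one walk.
\end{lemma}

\begin{proof}
  The torus $\Tor$ acts by rescaling on the space $\CC^A$ of polynomials $f=\sum_{v\in A}c_vz^v$.
  Its ring of invariants $\mathcal{R}$ is a finitely generated graded algebra,
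  spanned by the monomials $\prod c_v^{k_v}$ with $\sum k_vv=0$.
  The periods $[f^n]_0$ are homogeneous elements of $\mathcal{R}$.
  If they vanish at $f$ for all $n\geq1$, then the origin is not in the Newton polytope of $f$,
  and every invariant monomial of positive degree vanishes at $f$.
  So finitely many periods generate an ideal of finite codimension in $\mathcal{R}$.
  By the graded Nakayama lemma, $\mathcal{R}$ is a finite module over the algebra they generate.
  Thus these periods define a finite morphism from $\operatorname{Spec}\mathcal{R}$ to an affine space,
  and its fibres have at most $N_A$ points for some $N_A$.

  If the origin is in the interior of the Newton polytope of $f$, then the orbit map $\Tor\to\CC^A$ is proper,
  so the orbit of $f$ is closed.
  Distinct closed orbits have distinct images in $\operatorname{Spec}\mathcal{R}$. This proves the first statement.

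  Suppose that $W(z)$ and $W(cz)$ are both walks.
  Then $c^v>0$ for all $v$ in the support, which generates $\Z^d$, so $c\in\R_{>0}^d$.
  The mean-zero condition says that $\log c$ is a critical point of $M$, whence $c=(1,\dots,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
  Isospectral walks have the same order $r$.
  By Theorem \ref{thm:B}, each is mutation equivalent to a Laurent polynomial
  supported in a finite set $A$ that depends only on $r$.
  These polynomials have the same periods,
  and by Lemma \ref{lem:invariance} their Newton polygons contain the origin in their interiors.
  By Lemma \ref{lem:fixed} they lie in at most $N_A$ mutation classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
  Such a polynomial $W$ attains its minimum on $\R_{>0}^2$ at a unique point $c$, and $W(cz)/W(c)$ is a walk.
  The Green function of a walk converges for $|\lambda|>1$, and it is singular at $\lambda=1$ by Lemma \ref{lem:variation}.
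  Hence $W(c)=\limsup_n[W^n]_0^{1/n}$ is determined by the periods, and Theorem \ref{thm:A} applies.
\end{proof}

\section{Walks in higher dimensions}\label{sec:higher}
We return to an arbitrary dimension $d\geq2$.
When the boundary multiplicity is bounded, the eigenvalues of $\tau$ can be detected directly by positive integrals.

\begin{proof}[Proof of Theorem \ref{thm:C}]
  Put $k=\max(e,2r^2)$. By Theorem \ref{thm:LZ} it suffices to show that
  the origin is the only point of $k\Z^d$ in the interior of $P$.
  Suppose that $km$ is another one, and let $\eta$ be the least number with $m\in\eta P$.
  Then $\eta$ is rational and $0<\eta<1/k$.

  We have $\langle m,u\rangle\leq\eta h(u)$ for all $u\in\R^d$, with equality along some ray.
  By \eqref{eq:growth}, the integral
  \begin{equation}
    Z_{z^m}(s)=\int_{\R^d}\mathrm{e}^{\langle m,u\rangle}M(u)^{-s}\,\dd u
  \end{equation}
  converges for $\operatorname{Re}s>\eta$.
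  At $s=\eta$ the integrand is bounded below by a positive constant on a tube around that ray.
  By monotone convergence $Z_{z^m}(s)\to\infty$ as $s$ decreases to $\eta$, so $Z_{z^m}$ has a pole at $\eta$.

  Since $\eta<1/e$, the form $z^m\Omega/\dd W$ is a section of $\mathcal{H}$ by Lemma \ref{lem:forms}.
  Lemma \ref{lem:poles}, with $c=[\delta]$, shows that $\mathrm{e}^{2\pi\mathrm{i}\eta}$ is an eigenvalue of $\tau$ on $\V$.
  Its order is at least $1/\eta>2r^2$, which contradicts Corollary \ref{cor:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
  By Lemma \ref{lem:fixed}, it suffices in each case to show that there are finitely many shapes up to $\GL_d(\Z)$.

  (i) Here $P=-P$. By the Blaschke--Santal\'o inequality \cite{San},
  $\vol(P)\vol(P^\vee)$ is at most the square of the volume of the Euclidean unit ball.
  The return probabilities determine $\vol(P^\vee)$ by Corollary \ref{cor:audible}(a).
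  So $\vol(P)$ is bounded, and Theorem \ref{thm:LZ}(b) applies.

  (ii) Isospectral walks have the same order, so this follows from Theorem \ref{thm:C}.

  (iii) Let $f$ be a non-zero Laurent polynomial with at most $N$ terms, and let $z_0\in\Tor$.
  Choose $w$ taking distinct values on the support of $f$.
  Then $s\mapsto f(z_0\mathrm{e}^{sw})$ is a non-zero combination of at most $N$ distinct exponentials.
  By the Vandermonde determinant, it vanishes to order at most $N-1$ at $s=0$.
  Hence $e(W)\leq N-1$, and (ii) applies.

  (iv) By irreducibility $a_n>0$ for some $n\geq1$. If the walk has $N$ equiprobable steps, then
  \begin{equation}
    a_n=\sum\nolimits_vp_v\,[z^vW^{n-1}]_0\leq\max\nolimits_vp_v=1/N.
  \end{equation}
  So $N\leq1/a_n$, and (iii) applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AH} N.~Adaloglou and J.~Hauber, \emph{Lagrangian tori in the complex projective plane}, arXiv:2612.22754.
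\bibitem{ACC} M.~Akhtar, T.~Coates, A.~Corti, L.~Heuberger, A.~Kasprzyk, A.~Oneto, A.~Petracci, T.~Prince and K.~Tveiten, \emph{Mirror symmetry and the classification of orbifold del Pezzo surfaces}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin and A.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA 8 (2012).
\bibitem{BGM} P.~Belmans, S.~Galkin and S.~Mukhopadhyay, \emph{Can one hear the shape of a lattice random walk?}, arXiv:2610.08348.
\bibitem{CZ} P.~Caldero and A.~Zelevinsky, \emph{Laurent expansions in cluster algebras via quiver representations}, Mosc. Math. J. 6 (2006).
\bibitem{DelR} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{DelH} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{DvdK} J.~J.~Duistermaat and W.~van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. 9 (1998).
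\bibitem{ESV} D.~Erman, G.~G.~Smith and A.~V\'arilly-Alvarado, \emph{Laurent polynomials and Eulerian numbers}, J. Combin. Theory Ser. A 118 (2011).
\bibitem{Gal} S.~Galkin, \emph{The conifold point}, arXiv:1404.7388.
\bibitem{GU} S.~Galkin and A.~Usnich, \emph{Mutations of potentials}, preprint IPMU 10-0100 (2010).
\bibitem{Kac} M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966).
\bibitem{KNP} A.~Kasprzyk, B.~Nill and T.~Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma 5 (2017).
\bibitem{Kaw} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).
\bibitem{Kol} J.~Koll\'ar, \emph{Singularities of pairs}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, 1997.
\bibitem{LZ} J.~C.~Lagarias and G.~M.~Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. 43 (1991).
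\bibitem{Lar} M.~Larsen, \emph{Can one hear the shape of a random walk?}, arXiv:2412.19762.
\bibitem{Lip} L.~Lipshitz, \emph{The diagonal of a D-finite power series is D-finite}, J. Algebra 113 (1988).
\bibitem{McK} H.~P.~McKean, \emph{Selberg's trace formula as applied to a compact Riemann surface}, Comm. Pure Appl. Math. 25 (1972).
\bibitem{NP} L.~Nilsson and M.~Passare, \emph{Mellin transforms of multivariate rational functions}, J. Geom. Anal. 23 (2013).
\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.
\bibitem{San} L.~A.~Santal\'o, \emph{Un invariante af\'in para los cuerpos convexos del espacio de $n$ dimensiones}, Portugal. Math. 8 (1949).
\bibitem{Tve} K.~Tveiten, \emph{Period integrals and mutation}, Trans. Amer. Math. Soc. 370 (2018).
\end{thebibliography}

\end{document}
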